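\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{asm}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\cH{\mathcal H}\def\cN{\mathcal N}\def\cV{\mathcal V}\def\cS{\mathcal S}
\def\tq{\tilde q}\def\tc{\tilde c}\def\tQ{\tilde Q}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\spn}{span}

\title[Crosswell and walkaway seismic data]{Global Uniqueness for Crosswell and Walkaway Seismic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crosswell and walkaway surveys place both the sources and the receivers on straight lines, and linearized imaging from these formally determined data sets has strong artifacts. We prove global uniqueness theorems for the full nonlinear problems in a stratified layer over a reflecting base. The unknown is a bounded measurable, compactly supported perturbation of the sound speed, of any size. If neither line is vertical and no vertical plane contains both, the data determine every such perturbation. In the walkaway and vertical crosswell geometries, they determine a generic perturbation in a suitable range of depths, up to the unavoidable reflection in the plane of the survey. The proofs separate the terms of the Born series by continuing the data analytically around the cutoff frequencies of the layer.
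\end{abstract}

\maketitle

\section{Introduction}

Borehole seismic surveys record waves along a well in order to image the surrounding rock. In a crosswell survey the sources occupy a second well, and in a walkaway survey they occupy a line on the surface. In both cases the data depend on three variables, as does the sound speed. Felea, Gaburro, Greenleaf and Nolan \cite{FGGN} analyzed the linearizations of these two problems about a constant speed. They showed that the canonical relations degenerate along two hypersurfaces, and that backprojection produces artifacts as strong as the image. This leaves open the question behind the linearization: can essentially different media produce the same data?

We study this question for the nonlinear problem. The Earth is modeled by a layer
$$Y=\{x=(x',x_3)\in\R^2\times\R:\ 0<x_3<\pi\},$$
where $x_3$ is depth and the unit of length is chosen so that the thickness is $\pi$. The background speed $c_0(x_3)$ is known and otherwise arbitrary; it may be constant. The unknown is the compactly supported \emph{anomaly} $q=c^{-2}-c_0^{-2}$. We impose no smoothness, smallness or sign condition on $q$, and no condition on the rays. The sources and receivers fill straight segments $\Sigma_S$ and $\Sigma_R$, which may be arbitrarily short and may pass through the anomaly. There are three geometries.

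\medskip
\noindent{\bf Crosswell.} The segments lie in two distinct vertical wells.

\medskip
\noindent{\bf Walkaway.} $\Sigma_R$ lies in a vertical well, and $\Sigma_S$ lies on a line in the surface through the top of that well.

\medskip
\noindent{\bf Deviated.} Neither segment is vertical; each lies in a slanted well or on the surface. Only the angle with the layering matters, so this includes vertical wells in a layer with any nonzero dip.

\medskip
\noindent{\bf Remark.} If a vertical plane contains both segments and $R$ is the reflection in it, then $c$ and $c\circ R$ have the same data. The linearization at $c_0$ has a much larger ambiguity, since it annihilates every anomaly which is odd under $R$.

\medskip
For the deviated geometry we show in Thm.~\ref{thm dev} that the data determine \emph{every} anomaly, unless the segments lie in a common vertical plane. In that case they determine its even part. If the anomalies are confined to a suitable range of depths (Assumption \ref{window}), they also determine the odd part up to one global sign. Thus multiple scattering reduces the infinite dimensional ambiguity of the linearized problem to the choice between $c$ and $c\circ R$.

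For the walkaway geometry, Thm.~\ref{thm walk} again gives the even part of every anomaly. Under Assumption \ref{window} it gives uniqueness up to $R$ whenever, for example, the first moment of $q$ normal to the survey plane is nonzero. For the crosswell geometry, Thm.~\ref{thm cross} gives uniqueness up to $R$ for a residual set of anomalies, under the same assumption on depths. In both theorems the generic condition concerns only one of the two media.

Earlier uniqueness theorems for a general sound speed use richer sets of sources or receivers. The boundary control method \cite{Bel} uses open subsets of a surface for both, as does its version for disjoint sets \cite{LO}. Lavrent'ev \cite{Lav} observed that the first nontrivial term in the low frequency expansion of the data is linear in $q$. Kokurin, whose work is the closest to ours, used this to prove uniqueness in $\R^3$ when one of the two sets is on a line and the other is on an open piece of a surface \cite{K18,K22}. He also treated special curves which are sets of uniqueness for analytic functions \cite{K15}. In all these settings the field can be continued from one of the measurement sets to an open set. This is not possible from a straight line, and for two lines Lavrent'ev's term is a function of only two variables. For related linear problems see \cite{WHQ,Bu}. We know of no earlier uniqueness theorem for a general three dimensional sound speed with both sources and receivers on straight lines.

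Our method, given in Sec.~\ref{sec model}, rests on the cutoff frequencies of the vertical modes, at which the Green's function has logarithmic branch points. Logarithmic continuation is classical in even dimensional scattering, see e.g.\ \cite{CH}, and resolvents of planar waveguides are studied in \cite{LYZ}. We carry out Lavrent'ev's expansion on all the sheets at once. The dependence on the sheet isolates an exact identity for each order of the Born series. Secs.~\ref{sec dev}--\ref{sec cross} solve the identities of orders one, two and three, using facts about harmonic polynomials collected in Sec.~\ref{sec app}.

The proofs use the data for all times and give no stability estimate, so they do not conflict with the artifacts found in \cite{FGGN}. They also use the reflecting base. We do not settle the problem in the unbounded homogeneous background of \cite{FGGN}, nor whether the depth and genericity assumptions are needed where we impose them.

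\section{Scattering model and analytic continuation}\label{sec model}

\subsection{Scattering model}

All sound speeds are measurable and bounded above and below by positive constants. A speed $c$ is \emph{admissible} if $q=c^{-2}-c_0^{-2}$ has compact support in $Y$. The field of a source at $s$ solves
\begin{gather*}
c^{-2}\partial_t^2u-\Delta u=\delta(t)\delta(x-s),\qquad u=0\ \text{ for }t<0,\\
\partial_3u|_{x_3=0}=0,\qquad u|_{x_3=\pi}=0.
\end{gather*}
A \emph{survey line} is an open straight segment which either lies in the surface $\{x_3=0\}$, or lies in $Y$ and is not horizontal. Let $\Sigma_S,\Sigma_R$ be disjoint survey lines. The data are the distributions $t\mapsto u(s;r,t)$ on $\R$, for $s\in\Sigma_S$ and $r\in\Sigma_R$.

\emph{Throughout, $c$ and $\tc$ are admissible speeds with the same data}, and $q,\tq$ are their anomalies. The following assumption is in force only where it is stated. It restricts neither the lateral extent nor the size of the anomalies.

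\begin{asm}\label{window}
Both $q$ and $\tq$ are supported in $\{z_0\le x_3\le z_1\}$, where $0<z_0<z_1<\min(3z_0,\pi/2)$.
\end{asm}

Let $\cH$ be the space of complex harmonic polynomials on $\R^3$. Write $\cH_n$ for those homogeneous of degree $n$, and $\cH_{\le n}$ for those of degree at most $n$. Consider the isometries of $\R^3$ which preserve $x_3$ and fix a survey line $\Sigma$ pointwise. They form a copy of $O(2)$ if $\Sigma$ is vertical. Otherwise they are the identity and the reflection in the vertical plane containing $\Sigma$. Let $\Av_\Sigma$ be the average over this group, and put $\cH(\Sigma)=\Av_\Sigma\cH$.

All dot products are bilinear. Set $\omega_\theta=(\cos\theta,\sin\theta)$ and $\eta_\theta=(\omega_\theta,i)$. With $I_0$ the modified Bessel function, define for $p\in\C$
\begin{equation}\label{Phi}
\Phi_p(x,y)=e^{ip(x_3+y_3)}I_0(p|x'-y'|)
=\frac1{2\pi}\int_0^{2\pi}e^{p\eta_\theta\cdot x}\,e^{p\eta_{\theta+\pi}\cdot y}\,d\theta .
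\end{equation}
The rest of the paper uses the data only through the next result.

\begin{proposition}\label{prop}
Let $h\in\cH(\Sigma_S)$ and $h'\in\cH(\Sigma_R)$. Then
\begin{equation}\label{I1}
\int hqh'\,dx
\end{equation}
is unchanged when $q$ is replaced by $\tq$. Under Assumption \ref{window} the same holds, for all $p,p'\in\C$, for
\begin{gather}
\iint (hq)(x)\,\Phi_p(x,y)\,(qh')(y)\,dx\,dy,\label{I2}\\
\iiint (hq)(x)\big[\Phi_p(x,y)\Phi_{p'}(y,z)+\Phi_{p'}(x,y)\Phi_p(y,z)\big]q(y)\,(qh')(z)\,dx\,dy\,dz.\label{I3}
\end{gather}
\end{proposition}

By Taylor expansion, one may also take for $h,h'$ any invariant entire harmonic functions.

\subsection{Continuation around the cutoff frequencies}

For $j\ge0$ put $p_j=j+\frac12$ and
$$T_j(x,y)=\cos(p_jx_3)\cos(p_jy_3)\,I_0(p_j|x'-y'|).$$

\begin{lemma}\label{lem chain}
Let $T$ be a finite linear combination of the $T_j$. For $N\ge1$, $s\in\Sigma_S$ and $r\in\Sigma_R$, the integral
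\begin{equation}\label{chain}
\int T(s,y^1)q(y^1)T(y^1,y^2)q(y^2)\cdots q(y^N)T(y^N,r)\,dy^1\cdots dy^N
\end{equation}
is unchanged when $q$ is replaced by $\tq$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the space of functions in $H^2(Y)$ satisfying the boundary conditions. Its elements are bounded and continuous on $\overline Y$, and $-\Delta\ge\frac14$ on $\mathcal D$. For $\lambda<0$, the Laplace transform of the data at $\sqrt{-\lambda}$ is the symmetric kernel $G(r,s;\lambda)$ of $(-\Delta-\lambda c^{-2})^{-1}$. Let $G_0$ be the kernel for $c_0$, and let $B\subset Y$ be a compact set containing both supports. For small $\lambda<0$ the resolvent identity gives $G(r,s)-G_0(r,s)=F(\lambda,G_0)$, where
\begin{equation}\label{F}
F(\lambda,E)=\lambda\big\langle E(\cdot,r),\,q(I-\lambda Eq)^{-1}E(\cdot,s)\big\rangle
\end{equation}
and the pairing is the bilinear one on $L^2(B)$. Define $\tilde F$ in the same way with $\tq$. Then $F(\lambda,G_0)=\tilde F(\lambda,G_0)$ for small $\lambda<0$.

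We next continue $G_0$. For real $\lambda$, the problem
$$-\phi''-\lambda c_0^{-2}\phi=\mu\phi,\qquad \phi'(0)=\phi(\pi)=0,$$
has simple eigenvalues $\mu_0(\lambda)<\mu_1(\lambda)<\cdots$. These and the real normalized eigenfunctions $\phi_j\in H^2(0,\pi)$ are real analytic in $\lambda$ \cite[Ch.~VII]{Kato}. At $\lambda=0$ we have $\mu_j=p_j^2$ and $\phi_j=\sqrt{2/\pi}\cos(p_jx_3)$. Since
$$\mu_j'=-\int c_0^{-2}\phi_j^2\le-\inf c_0^{-2}<0,$$
each $\mu_j$ has exactly one real zero $\lambda_j$. It is simple, and $0<\lambda_0<\lambda_1<\cdots$.

Fix $J$, and let $\Pi(\lambda)=\sum_{j\le J}\phi_j\otimes\phi_j$ act in the variable $x_3$. Since $\mu_{J+1}>0$ on $[0,\lambda_J]$, the operator $-\Delta-\lambda c_0^{-2}+M\Pi(\lambda)$ is positive definite there if $M$ is large. Choose a thin open rectangle $\Omega\subset\C$ containing $[0,\lambda_J]$ on which this operator has a holomorphic inverse $L^2(Y)\to\mathcal D$. We also require that, for $j\le J$, $\mu_j$ and $\phi_j$ be holomorphic on $\Omega$ and that $\lambda_j$ be the only zero of $\mu_j$ there. For real $\lambda$ near $0$,
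$$G_0=(-\Delta-\lambda c_0^{-2}+M\Pi)^{-1}(I-\Pi)+\sum_{j\le J}(\phi_j\otimes\phi_j)(-\Delta_{x'}+\mu_j)^{-1}.$$
With $\rho=|x'-y'|$, the kernel of $(-\Delta_{x'}+\mu)^{-1}$ is
$$\frac1{2\pi}K_0(\sqrt\mu\,\rho)=-\frac{\log\mu}{4\pi}\,I_0(\sqrt\mu\,\rho)+N_1(\mu\rho^2)\log\rho+N_2(\mu\rho^2),$$
where $N_1,N_2$ are entire and $I_0(\sqrt\mu\,\rho)$ is entire in $\mu$. Hence
$$G_0=E\big(\lambda,\log\mu_0(\lambda),\dots,\log\mu_J(\lambda)\big),\qquad
E(\lambda,\ell)=E_0(\lambda)+\sum_{j\le J}\ell_j\,\mathcal T_j(\lambda).$$
Here $E_0$ and $\mathcal T_j$ are holomorphic on $\Omega$ as compact operators on $L^2(B)$. Their kernels with one variable fixed in $\overline Y$ are holomorphic with values in $L^2(B)$. Moreover $\mathcal T_j(0)=-T_j/(2\pi^2)$.

Consider the Riemann surface
$$X=\{(\lambda,\ell)\in\Omega\times\C^{J+1}:\ e^{\ell_j}=\mu_j(\lambda)\ \text{ for }0\le j\le J\},$$
which covers $\Omega\setminus\{\lambda_0,\dots,\lambda_J\}$. A loop around $\lambda_j$ adds $2\pi i$ to $\ell_j$ and leaves the other coordinates unchanged. Thus $X$ is connected. At points over $\lambda=0$ we have $I-\lambda Eq=I$, so the analytic Fredholm theorem shows that $F(\lambda,E(\lambda,\ell))$ is meromorphic on $X$. The same is true of $\tilde F$. These two functions agree on an interval, and therefore on all of $X$.

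Near $\lambda=0$ the sheets of $X$ are indexed by $m\in\Z^{J+1}$, and on them
$$E=G_0(\lambda)+2\pi i\sum_{j\le J}m_j\mathcal T_j(\lambda).$$
Expand \eqref{F} in a Neumann series and then in powers of $\lambda$. The $k$th term of the Neumann series contains the factor $\lambda^k$ and $k+1$ copies of $E$. The coefficient of $\lambda^N$ is therefore a polynomial in $m$ of degree at most $N+1$. Its part of degree $N+1$ comes only from $k=N$, and is a fixed nonzero multiple of \eqref{chain} with $T=\sum m_jT_j$. The polynomials for $q$ and $\tq$ agree on $\Z^{J+1}$, so these parts agree for all $m\in\C^{J+1}$.
\end{proof}

\subsection{Separation of the modes}

We need two more lemmas to pass from \eqref{chain} to Prop.~\ref{prop}.

\begin{lemma}\label{lem line}
Let $\Sigma$ be a survey line, and let $g_0,\dots,g_J\in L^1(Y)$ have compact support. If $\sum_j\int g_j(x)T_j(x,s)\,dx=0$ for all $s\in\Sigma$, then
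$$\int g_j\,\Av_\Sigma\big(\cos(p_jx_3)e^{p_j\omega_\theta\cdot x'}\big)\,dx=0\qquad\text{for all $j$ and $\theta$}.$$
\end{lemma}

\begin{proof}
Parametrize $\Sigma$ by $s=a+\tau\nu$, with axes chosen so that $\nu_2=0$. Put
$$\Gamma_j(\theta)=\int g_j\cos(p_jx_3)e^{p_j\omega_\theta\cdot(x'-a')}\,dx,$$
a real analytic function of $\theta$. The hypothesis says that, for $\tau$ in an interval,
$$\sum_j\sum_\pm e^{\pm ip_ja_3}\int_0^{2\pi}\Gamma_j(\theta)\,e^{\tau p_j(-\nu_1\cos\theta\pm i\nu_3)}\,d\theta=0.$$
The left side is $\int e^{\tau z}\,d\mathfrak m(z)$, for a measure $\mathfrak m$ on finitely many horizontal segments or points in $\C$. So $\mathfrak m$ annihilates polynomials. Its support has empty interior and connected complement, and Mergelyan's theorem \cite{Ru} gives $\mathfrak m=0$.

If $\Sigma$ is vertical, the points $\pm ip_j\nu_3$ are distinct. Hence $\int\Gamma_j\,d\theta=0$ for each $j$, which is the claim. Otherwise, near the ends of the segments belonging to the largest $j$ no other index contributes. The density of $\mathfrak m$ there is a nonzero multiple of $\Gamma_j(\theta)+\Gamma_j(-\theta)$. (If $\nu_3=0$ then $a_3=0$, so the two signs add.) By analyticity this function vanishes identically, which is the claim for that $j$. Remove its term and repeat.
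\end{proof}

\begin{lemma}\label{lem runge}
Let $\mathcal I_1,\mathcal I_2\subset(-\pi,\pi)$ be disjoint compact intervals, and let $\mathfrak m_k$ be a complex measure with compact support in $\{\operatorname{Im}z\in\mathcal I_k\}$. If $\int e^{p_jz}\,d(\mathfrak m_1+\mathfrak m_2)=0$ for all $j\ge0$, then $\int e^{pz}\,d\mathfrak m_1=0$ for all $p\in\C$.
\end{lemma}

\begin{proof}
The map $w=e^z$ sends the supports into two disjoint compact annular sectors. Their union avoids $(-\infty,0]$ and has connected complement. By Runge's theorem \cite{Ru}, the function equal to $w^{p-1/2}$ near the first sector and to $0$ near the second is a uniform limit of polynomials on their union. The measure $e^{z/2}(\mathfrak m_1+\mathfrak m_2)$ annihilates all polynomials in $w$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop}]
In \eqref{chain}, replace the successive copies of $T$ by $T_{j_0},\dots,T_{j_N}$, and take the difference of the integrals for $q$ and $\tq$. By Lemma \ref{lem chain} and polarization, the sum of these differences over all permutations of $j_0,\dots,j_N$ is zero. Fix $r$, group the terms by their first index, and apply Lemma \ref{lem line} on $\Sigma_S$. Then do the same with the last index on $\Sigma_R$. We obtain an identity in which the first and last kernels are replaced by
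$$\Av_{\Sigma_S}\big(\cos(p_{j_0}x_3)e^{p_{j_0}\omega_\theta\cdot x'}\big),\qquad
\Av_{\Sigma_R}\big(\cos(p_{j_N}x_3)e^{p_{j_N}\omega_{\theta'}\cdot x'}\big),$$
and only the middle indices are permuted. It holds for all $j_0,\dots,j_N,\theta,\theta'$.

Now apply Lemma \ref{lem runge} to one index at a time, keeping the others fixed. For an end index the exponents are $\omega_\theta\cdot x'\pm ix_3$. Since $x_3$ lies in a compact subinterval of $(0,\pi)$, the two signs give disjoint strips. The end functions may therefore be replaced by $\Av_\Sigma e^{p\eta_\theta\cdot x}$, with any $p\in\C$. The Taylor coefficients of these functions in $p$ span $\cH(\Sigma)$, by \eqref{psi} below. For $N=1$ this proves the statement about \eqref{I1}.

For a middle index, write $I_0(p_j|x'-y'|)$ as the mean of $e^{p_j\omega_\theta\cdot(x'-y')}$. The exponents are then $\omega_\theta\cdot(x'-y')+i(\pm x_3\pm y_3)$. Under Assumption \ref{window}, the choice $++$ has imaginary part in $[2z_0,2z_1]$. The other three choices have imaginary part in $[-2z_1,z_1-z_0]$. These are disjoint subintervals of $(-\pi,\pi)$, so $T_j$ may be replaced by $\Phi_p$ with any $p\in\C$. The cases $N=2,3$ give \eqref{I2} and \eqref{I3}.
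\end{proof}

\noindent{\bf Remark.} If both survey lines are in wells, the two boundary conditions may be interchanged. The cosines become sines and the proof is otherwise the same.

\section{Deviated wells and surface lines}\label{sec dev}

We use Calder\'on's harmonic exponentials \cite{Cal}. Put
$$\hat f(\xi)=\int f(x)e^{\xi\cdot x}\,dx,\qquad \sigma(\xi)=\xi\cdot\xi,\qquad \cN=\{\zeta\in\C^3:\sigma(\zeta)=0\}.$$
The point $\zeta_0=(1,0,-i)\in\cN$ satisfies $\zeta_0\cdot\eta_\theta=1+\cos\theta$.

\begin{theorem}\label{thm dev}
Suppose that neither survey line is vertical, and let $\Pi_S,\Pi_R$ be the vertical planes containing them.

(i) If $\Pi_S\ne\Pi_R$, then $\tc=c$.

(ii) If $\Pi_S=\Pi_R$ and $R$ is the reflection in this plane, then $q$ and $\tq$ have the same even part under $R$. If Assumption \ref{window} also holds, then $\tc=c$ or $\tc=c\circ R$.
\end{theorem}

\begin{proof}[Proof of Thm.~\ref{thm dev}]
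Take $\Pi_S=\{x_2=0\}$, let $R$ be the reflection in it, and set
$$f=q-\tq,\qquad h_\zeta(x)=\tfrac12\big(e^{\zeta\cdot x}+e^{\zeta\cdot Rx}\big),\quad\zeta\in\cN.$$
Let $(e_1,e_2,0)$ be a unit vector parallel to $\Pi_R$, and put $\eta=(e_1,e_2,i)$. The harmonic functions $e^{t\eta\cdot x}$ are even about $\Pi_R$. So \eqref{I1} gives
$$\hat f(\zeta+t\eta)+\hat f(R\zeta+t\eta)=0,\qquad\zeta\in\cN,\ t\in\C.$$
Any $\xi$ with $\xi\cdot\eta\ne0$ can be written as $\zeta+t\eta$, with $t=\sigma(\xi)/(2\xi\cdot\eta)$. Hence
\begin{equation}\label{mobius}
\hat f(\xi)=-\hat f\Big(\xi_1,\ \frac{e_2(\xi_1^2+\xi_3^2)-(e_1\xi_1+i\xi_3)\xi_2}{e_2\xi_2+e_1\xi_1+i\xi_3},\ \xi_3\Big).
\end{equation}
If $e_2\ne0$, the right side is bounded as $\xi_2\to\infty$ with $\xi_1,\xi_3$ fixed. By Liouville's theorem $\partial_2\hat f=0$, so $x_2f=0$ and $f=0$.

If $e_2=0$, then \eqref{mobius} says that $f$ is odd about $\Pi_S$. Exchanging the two lines shows that it is odd about $\Pi_R$. If these parallel planes are distinct, then $f$ is periodic with compact support, so $f=0$. This proves (i) and the first part of (ii).

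For the last part, let $q_o,\tq_o$ be the odd parts and put $f_\pm=q_o\pm\tq_o$. We must show that $f_+$ or $f_-$ vanishes. Since $\Phi_p(Rx,Ry)=\Phi_p(x,y)$ and $h,h'$ are even, the terms of \eqref{I2} with one even and one odd factor vanish. The terms with two even factors agree for $q$ and $\tq$. Define
$$A_\pm(h;p,\theta)=\int f_\pm\,h\,e^{p\eta_\theta\cdot x}\,dx.$$
By \eqref{Phi}, what remains of \eqref{I2} is
\begin{equation}\label{odd}
\int_0^{2\pi}\big[A_-(h;p,\theta)A_+(h';p,\theta+\pi)+A_+(h;p,\theta)A_-(h';p,\theta+\pi)\big]\,d\theta=0.
\end{equation}

Suppose that neither $f_+$ nor $f_-$ is zero. By Lemma \ref{lem cone} we can write $\partial_2\hat f_\pm=\sigma^{j_\pm}g_\pm$, with $g_\pm$ entire and not identically zero on $\cN$. Since $f_\pm$ is odd,
\begin{align}
A_\pm(h_\zeta;p,\theta)&=\tfrac12\big[\hat f_\pm(\zeta+p\eta_\theta)-\hat f_\pm(\zeta+pR\eta_\theta)\big]\notag\\
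&=\frac p2\int_{-\sin\theta}^{\sin\theta}(\partial_2\hat f_\pm)\big(\zeta+p(\cos\theta,t,i)\big)\,dt\notag\\
&=p^{j_\pm+1}g_\pm(\zeta)P_{j_\pm}(\zeta,\theta)+O(p^{j_\pm+2}),\label{lead}
\end{align}
where
$$P_j(\zeta,\theta)=2^{j-1}\int_{-\sin\theta}^{\sin\theta}(\zeta_1\cos\theta+\zeta_2t+i\zeta_3)^j\,dt.$$
In particular $P_j(\zeta_0,\theta)=2^j\sin\theta\,(1+\cos\theta)^j$.

Take $h=h'=h_\zeta$ in \eqref{odd}. The two terms then have equal integrals, and the lowest power of $p$ gives
$$g_-(\zeta)\,g_+(\zeta)\int_0^{2\pi}P_{j_-}(\zeta,\theta)P_{j_+}(\zeta,\theta+\pi)\,d\theta=0,\qquad\zeta\in\cN.$$
The integral is a polynomial in $\zeta$. Its value at $\zeta_0$ is
$$-2^{j_-+j_+}\int_0^{2\pi}\sin^2\theta\,(1+\cos\theta)^{j_-}(1-\cos\theta)^{j_+}\,d\theta\ne0.$$
Thus none of the three factors vanishes identically on $\cN$, contradicting Lemma \ref{lem cone}.
\end{proof}

\section{Walkaway geometry}\label{sec walk}

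Let $\Sigma_R$ lie on the $x_3$ axis, and let $\Sigma_S$ be a survey line in $\{x_2=0\}$ which is not vertical. The walkaway geometry is the case in which $\Sigma_S$ is on the surface. Let $Rx=(x_1,-x_2,x_3)$.

\begin{theorem}\label{thm walk}
(i) The anomalies $q$ and $\tq$ have the same even part under $R$. In particular, $\tc=c$ if both are supported in $\{x_2\ge0\}$.

(ii) Suppose that Assumption \ref{window} holds, and that $\int x_2\,q\,v_0\,dx\ne0$ for some harmonic polynomial $v_0$ which is axially symmetric about the well (for example, $v_0=1$). Then $\tc=c$ or $\tc=c\circ R$.
\end{theorem}

\begin{proof}[Proof of Thm.~\ref{thm walk}]
Part (i) follows from \eqref{I1} by a completeness statement like that of \cite{K18}. We give a proof which allows the well to meet the support. Let $f$ be the even part of $q-\tq$. In \eqref{I1} take $h=h_\zeta$, and let $h'$ be the mean of $e^{p\eta_\theta\cdot x}$ over $\theta$. This gives
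$$\int_0^{2\pi}\hat f(\zeta+p\eta_\theta)\,d\theta=0,\qquad\zeta\in\cN,\ p\in\C.$$
If $f\ne0$, write $\hat f=\sigma^jg$ as in Lemma \ref{lem cone}. The coefficient of $p^j$ gives $g(\zeta)\int(\zeta\cdot\eta_\theta)^j\,d\theta=0$ on $\cN$. The integral is positive at $\zeta_0$, which contradicts that lemma.

For (ii), note that \eqref{odd} holds for even $h$ and axially symmetric $h'$, by (i) and the same derivation. Since $f_++f_-=2q_o$, at least one of the numbers $\int x_2f_\pm v_0$ is nonzero. Replacing $\tc$ by $\tc\circ R$ if necessary, we may assume that $\beta(v_0)\ne0$, where $\beta(h)=\int x_2f_+h$. For even $h$,
$$A_+(h;p,\theta)=p\,\beta(h)\sin\theta+O(p^2).$$

Suppose that $f_-\ne0$, and let $j=j_-$. The Taylor coefficients of the $h_\zeta$ span the even harmonic polynomials. So \eqref{lead} shows that $A_-(h;p,\theta)=O(p^{j+1})$ for all such $h$. Let $\alpha(h)$ be the coefficient of $p^{j+1}$ in $\int A_-(h;p,\theta)\sin\theta\,d\theta$. Then
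$$\alpha(h_\zeta)=g_-(\zeta)\int_0^{2\pi}P_j(\zeta,\theta)\sin\theta\,d\theta,$$
and the integral is positive at $\zeta_0$. By Lemma \ref{lem cone}, $\alpha$ is not the zero functional.

On the other hand, the coefficient of $p^{j+2}$ in \eqref{odd} gives
$$\alpha(h)\beta(v_0)+\beta(h)\alpha(v_0)=0\qquad\text{for all even }h.$$
Taking $h=v_0$ shows that $\alpha(v_0)=0$, and then $\alpha=0$. This contradiction proves that $f_-=0$.
\end{proof}

\section{Crosswell geometry}\label{sec cross}

Let $\Sigma_R$ lie on the $x_3$ axis, and let $\Sigma_S$ lie on the vertical line $x'=b$, where $b=(d,0)$ and $d>0$. Again $Rx=(x_1,-x_2,x_3)$. Now \eqref{I1} is a family with only two indices, and the quadratic and cubic identities are needed even to find the even part.

\begin{defn}
An anomaly $q$ is \emph{generic} if its moments $\int qx^\alpha\,dx$, $\alpha\in\mathbb N_0^3$, are algebraically independent over the field $\mathbb Q(d)$.
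\end{defn}

This excludes the zero sets of countably many nonzero polynomials, each in finitely many independent linear functionals of $q$. Generic anomalies therefore form a dense $G_\delta$ among the smooth, or the bounded, anomalies supported in any closed ball in $Y$.

\begin{theorem}\label{thm cross}
Suppose that Assumption \ref{window} holds and that $q$ is generic. Then $\tc=c$ or $\tc=c\circ R$.
\end{theorem}

The proof occupies the rest of this section. Put
$$\cV=\cH(\Sigma_R),\quad\cV'=\cH(\Sigma_S),\qquad Q(\psi,\psi')=\int q\psi\psi',\quad \tQ(\psi,\psi')=\int\tq\psi\psi'.$$
Genericity implies the following property.

\medskip
\noindent{\bf (G)} \emph{Let $D$ and $S$ be finite dimensional spaces spanned by polynomials with coefficients in $\mathbb Q(i,d)$, with $\dim S\ge\dim D$. If $\delta\in D$ and $Q(\delta,s)=0$ for all $s\in S$, then $\delta=0$.}

\medskip
Indeed, we may assume that the dimensions are equal. The determinant of the pairing is a polynomial in the moments with coefficients in $\mathbb Q(i,d)$, which is algebraic over $\mathbb Q(d)$. It is not the zero polynomial, since it does not vanish for a sum of $\dim D$ point masses in general position.

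\subsection{Reduction to a pair of linear maps}

The quadratic identity determines $q$ only through Gram matrices, and so leaves a linear map undetermined. A similar ambiguity occurs in Kam's method in electron microscopy \cite{Kam}.

Write $\Phi_p=\sum p^n\Phi^{(n)}$. In the basis $\psi_{l,m}$ of $\cH$ defined in \eqref{psi}, formula \eqref{Phi} gives
\begin{equation}\label{Phin}
\Phi^{(n)}=\sum_{|m|\le l\le n-|m|}(-1)^m\,\psi_{l,m}\otimes\psi_{n-l,-m}.
\end{equation}
This is a nondegenerate symmetric element of $W_n\otimes W_n$, where
$$W_n=\spn\{\psi_{l,m}:\ l+|m|\le n\}.$$
Applying $\partial_3$ to either factor of $\Phi^{(n)}$ gives $i\Phi^{(n-1)}$.

\begin{lemma}\label{lem gauge}
There are linear automorphisms $U,U'$ of $\cH$ such that:

(a) they preserve each $W_n$, commute with $\partial_3$, and $(U\otimes U')\Phi^{(n)}=\Phi^{(n)}$;

(b) $\tQ(\psi,\psi')=Q(U\psi,U'\psi')$ for all $\psi,\psi'\in\cH$;

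(c) $U'$ is the identity on $\cV$, and $U$ is the identity on $\cV'$;

(d) $(U\psi)(0)=\psi(0)$ and $(U'\psi)(b,0)=\psi(b,0)$ for all $\psi\in\cH$.
\end{lemma}

\begin{proof}
Define $L:\cH\to\cV^*$ and $L':\cH\to\cV'^*$ by $\psi\mapsto Q(\psi,\cdot)$, and define $\tilde L,\tilde L'$ in the same way with $\tQ$. Since $\cV,\cV'$ are infinite dimensional, (G) shows that $L,L'$ are injective. By \eqref{I2},
$$(L\otimes L')\Phi^{(n)}=(\tilde L\otimes\tilde L')\Phi^{(n)}.$$
The left side has rank $\dim W_n$. Hence $\tilde L,\tilde L'$ are injective on $W_n$, with $\tilde LW_n=LW_n$ and $\tilde L'W_n=L'W_n$. Set $U=L^{-1}\tilde L$ and $U'=L'^{-1}\tilde L'$. These preserve $W_n$ and satisfy $(U\otimes U')\Phi^{(n)}=\Phi^{(n)}$. Moreover
$$(\partial_3U\otimes U')\Phi^{(n)}=i\Phi^{(n-1)}=(U\partial_3\otimes U')\Phi^{(n)}.$$
By nondegeneracy $U$ commutes with $\partial_3$, and likewise so does $U'$. This proves (a).

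Define the bilinear form
$$\Delta Q(\psi,\psi')=\tQ(U'^{-1}\psi,U^{-1}\psi')-Q(\psi,\psi').$$
Let $Z(p,p')$ be the formal power series with coefficients in $\cH\otimes\cH$ obtained from $\Phi_p\otimes\Phi_{p'}$ by contracting the two inner factors with $\Delta Q$. By (a),
$$(U\otimes1)\Phi_p=(1\otimes U'^{-1})\Phi_p,\qquad(1\otimes U')\Phi_p=(U^{-1}\otimes1)\Phi_p.$$
Consequently \eqref{I3} says that $L\otimes L'$ annihilates $Z(p,p')+Z(p',p)$, so this sum is zero. Applying $\partial_3$ to the first factor gives $pZ(p,p')+p'Z(p',p)=0$. Thus $(p-p')Z(p,p')=0$, and $Z=0$. By nondegeneracy of the $\Phi^{(n)}$ we get $\Delta Q=0$. Since $Q$ and $\tQ$ are symmetric, this is (b).

For $v\in\cV$, the definition of $U$ and (b) give $Q(U\psi,v)=\tQ(\psi,v)=Q(U\psi,U'v)$ for all $\psi$. So $U'v=v$, by the injectivity of $L$. The other half of (c) is symmetric.

Finally, evaluate the first factor of $(U\otimes1)\Phi^{(n)}=(1\otimes U'^{-1})\Phi^{(n)}$ at the origin. Since $\Phi^{(n)}(0,\cdot)\in\cV$, the right side becomes $\Phi^{(n)}(0,\cdot)$ by (c). Nondegeneracy gives the first half of (d), and the second is symmetric.
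\end{proof}

Let $\cS$ be the space of polynomials fixed by both $U$ and $U'$. It contains $1$ and $x_3$, which lie in $\cV\cap\cV'$. We will show that, after a reflection, $\cS=\cH$.

\subsection{Polynomials of degree one}

By (a), both maps preserve $W_2\cap\ker\partial_3=\spn\{1,x_1,x_2\}$. By (d) there are $A,A'\in GL_2(\C)$ such that, componentwise,
$$Ux'=Ax',\qquad U'(x'-b)=A'(x'-b).$$
We have
$$\Phi^{(2)}=\psi_{2,0}\otimes1+1\otimes\psi_{2,0}-x_3y_3-\tfrac12x'\cdot y'.$$
Applying $\nabla_{x'}\otimes\nabla_{y'}$ to $(U\otimes U')\Phi^{(2)}=\Phi^{(2)}$ gives $A'=A^{-t}$.

By (b) and the symmetry of $\tQ$, each $Ux_k-U'x_k$, $k=1,2$, is $Q$-orthogonal to $1$ and $x_3$. The elements of $\spn\{1,x_1,x_2\}$ with this property are the multiples of
$$\delta_0=\det\begin{pmatrix}1&x_1&x_2\\Q(1,1)&Q(x_1,1)&Q(x_2,1)\\Q(1,x_3)&Q(x_1,x_3)&Q(x_2,x_3)\end{pmatrix}.$$
Here we use that both components of $\gamma=\nabla_{x'}\delta_0$ are nonzero, by genericity. Thus $Ux'-U'x'=\delta_0\,\xi$ for some $\xi\in\C^2$, and $A-A^{-t}=\xi\gamma^t$.

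Suppose that $\xi\ne0$. The matrix $A^tA-I=(A^t\xi)\gamma^t$ is symmetric, so $A^t\xi=\tau\gamma$ with $\tau\ne0$. Then $\gamma$ is an eigenvector of $A^tA$, and $A\gamma$ is parallel to $A^{-t}\gamma=\xi/\tau$. Next, the identity $Q(Ux_1,U'x_2)=Q(Ux_2,U'x_1)$ reads
$$\xi_2\,Q(Ux_1,\delta_0)=\xi_1\,Q(Ux_2,\delta_0).$$
It says that $Ag$ is parallel to $\xi$, where $g_k=Q(x_k,\delta_0)$. Hence $g_1\gamma_2-g_2\gamma_1=0$. But this expression is a nonzero polynomial in the moments, since $\int qx_1^2$ occurs in it with coefficient $\gamma_1\gamma_2$. This contradicts genericity.

Therefore $\xi=0$. It follows that $A=A'$, $A^tA=I$ and $Ab=b$, so $A=\operatorname{diag}(1,\pm1)$. Replacing $\tq$ by $\tq\circ R$ composes $U$ and $U'$ with the pullback by $R$. We may thus assume that $A=I$, that is, $\cH_{\le1}\subset\cS$.

\subsection{Induction on the degree}

Put $f=\tq-q$. By (b),
\begin{equation}\label{defect}
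Q(U\psi-\psi,s)=\int f\psi s\,dx\qquad\text{whenever }U's=s.
\end{equation}
In particular, by (c), $f$ annihilates the products $\cS\cdot\cS$ and $\cS\cdot\cV$.

Suppose that $\cH_{\le n}\subset\cS$, where $n\ge1$. We show that $\psi=\psi_{n+1,m}$ lies in $\cS$, by induction on $|m|$. If $m=0$, then $\psi\in\cV$ and $\psi\in\cV'+\cH_{\le n}$, so $\psi\in\cS$ by (c).

Let $m\ne0$. It suffices to prove that $U\psi=\psi$. Indeed, the half turn $x'\mapsto b-x'$ exchanges the wells, and hence $U$ and $U'$. It preserves genericity, and sends each $\psi_{n+1,m'}$ to $\pm\psi_{n+1,m'}$ modulo $\cH_{\le n}$.

Put $\delta=U\psi-\psi$. Since $\partial_3\psi\in\cS$, we have $\partial_3\delta=0$. Also $\delta\in W_{n+1+|m|}$, and $\delta(0)=0$ by (d). With $w=x_1+ix_2$, it follows that
$$\delta\in\spn\{w,\bar w,\dots,w^k,\bar w^k\},\qquad k=\Big\lfloor\frac{n+1+|m|}2\Big\rfloor.$$
By \eqref{defect} and (G), we will have $\delta=0$ if we find $2k$ independent polynomials $s\in\cS$, with coefficients in $\mathbb Q(i)$, such that $\int f\psi s=0$.

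By Lemma \ref{lem prod}, $f$ annihilates all polynomials of degree at most $2n$. So every $s\in\cH_{\le n-1}$ will do, and this space has dimension $n^2$. We have $n^2\ge2k$ if $n\ge3$, and also if $n=2$ and $|m|\le2$. Up to constant factors and complex conjugation, the remaining polynomials are $\psi=wx_3$, $w^2$ and $w^3$, in that order. For these, use
$$v_2=x_3^2-\tfrac12w\bar w,\qquad v_3=x_3^3-\tfrac32w\bar wx_3.$$
Both belong to $\cV$, and they satisfy
\begin{equation}\label{prodid}
w^{j+1}\bar wx_3=(w^jx_3)\,v_2-w^j\,v_3,\qquad j\ge0.
\end{equation}

\smallskip
For $\psi=wx_3$ we have $k=1$. Take $s=1$, and take $s=\bar w$ using \eqref{prodid} with $j=0$.

\smallskip
For $\psi=w^2$ we have $k=2$, and $wx_3,\bar wx_3$ are now in $\cS$. Take $s=1,\,x_3,\,\bar w,\,\bar wx_3$. The required products are
$$w^2=w\cdot w,\qquad w^2x_3=w\cdot(wx_3),\qquad w^2\bar w=2\big(x_3\cdot(wx_3)-w\cdot v_2\big),$$
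and \eqref{prodid} with $j=1$.

\smallskip
For $\psi=w^3$ we have $k=3$, and $w^2x_3$ is now in $\cS$. Take a basis of $\cH_{\le1}$, together with $s=wx_3$ and $s=\bar wx_3$. For the last two, use $w^4x_3=w^2\cdot(w^2x_3)$ and \eqref{prodid} with $j=2$.

\smallskip
This completes the induction, so $\cS=\cH$. By Lemma \ref{lem prod}, $f$ annihilates every polynomial. Since it has compact support, $f=0$, and Thm.~\ref{thm cross} is proved. \qed

\section{Appendix: Harmonic polynomials and the null cone}\label{sec app}

In cylindrical coordinates $(\rho,\varphi,x_3)$, define $\psi_{l,m}$ for $l\ge|m|$ by
\begin{equation}\label{psi}
e^{p\eta_\theta\cdot x}=\sum_{m\in\Z}e^{-im\theta}\,e^{ipx_3}I_{|m|}(p\rho)e^{im\varphi}
=\sum_{m\in\Z}e^{-im\theta}\sum_{l\ge|m|}p^l\psi_{l,m}(x).
\end{equation}
Each $\psi_{l,m}$ is a nonzero element of $\cH_l$ with coefficients in $\mathbb Q(i)$. The $2l+1$ polynomials with a given $l$ have distinct angular dependence, and so form a basis of $\cH_l$. We have $\partial_3\psi_{l,m}=i\psi_{l-1,m}$ for $l>|m|$, while $\psi_{|m|,m}$ is a multiple of $(x_1\pm ix_2)^{|m|}$.

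\begin{lemma}\label{lem cone}
Every nonzero entire function $F$ on $\C^3$ can be written as $F=\sigma^jg$, with $g$ entire and not identically zero on $\cN$. For $\zeta\in\cN$ one then has
$$F(\zeta+y)=(2\zeta\cdot y)^jg(\zeta)+O(|y|^{j+1}).$$
If a product of entire functions vanishes on $\cN$, then so does one of the factors.
\end{lemma}

\begin{proof}
Divide $F$ by $\sigma$, which is monic and quadratic in $\xi_3$. The remainder is $a+\xi_3a'$, with $a,a'$ entire in $(\xi_1,\xi_2)$. If $F$ vanishes on $\cN$, the remainder vanishes at both roots of $\sigma$, and so is zero. The division can be repeated only finitely often, because $F$ vanishes to finite order at the origin. The expansion follows from $\sigma(\zeta+y)=2\zeta\cdot y+\sigma(y)$. The last statement holds because $\cN$ is the image of $\C^2$ under $(\alpha,\beta)\mapsto(\alpha^2-\beta^2,\,i(\alpha^2+\beta^2),\,2\alpha\beta)$.
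\end{proof}

\begin{lemma}\label{lem prod}
The products $\cH_{\le n}\cdot\cH_{\le n}$ span the polynomials of degree at most $2n$.
\end{lemma}

\begin{proof}
Let $N\le2n$, $j=\lfloor N/2\rfloor$ and $j'=N-j\le n$. Consider the homogeneous polynomials $P$ of degree $N$ such that $P(\partial)$ annihilates $\cH_j\cdot\cH_{j'}$. They form a rotation invariant subspace of $\bigoplus_{k\le j}\sigma^k\cH_{N-2k}$, whose summands are irreducible and inequivalent. If this subspace is nonzero, it therefore contains $P=\sigma^k(\xi_1+i\xi_2)^{N-2k}$ for some $k\le j$. For $\zeta,\zeta'\in\cN$, the number $P(\partial)[(\zeta\cdot x)^j(\zeta'\cdot x)^{j'}]/(j!\,j'!)$ is the part of $P(\zeta+\zeta')$ of bidegree $(j,j')$. This equals
$$\binom{N-2k}{j-k}(2\zeta\cdot\zeta')^k(\zeta_1+i\zeta_2)^{j-k}(\zeta_1'+i\zeta_2')^{j'-k},$$
which is not identically zero. So the subspace is trivial, and $\cH_j\cdot\cH_{j'}$ spans the homogeneous polynomials of degree $N$.
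\end{proof}

\end{document}
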